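# Araki–Haag detectors and recollisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove strong convergence of products of Araki–Haag detectors, with an explicit limit, in gapped spin systems and massive Haag–Kastler theories. The theorem contains Dybalski's. It removes all of his velocity and convexity hypotheses for two detectors, and for three detectors when the Hessians of the dispersion relations have rank at least three. In relativistic theories, three detectors with disjoint supports converge in every space dimension d ≥ 2. We also show that some hypothesis is necessary. In an explicit finite-range spin chain, one particle bounces forever between two others, a product of three detectors does not converge, and three-body asymptotic completeness fails.

## 1. Setting and results

### 1.1 Setting

Let $\Gamma=\mathbb Z^d$ or $\mathbb R^d$, with dual $\hat\Gamma$. Integrals over $\mathbb Z^d$ are sums. Space-time translations act on $\mathcal H$ by $U(t,x)=\int e^{i(tE-x\cdot p)}dP(E,p)$, with Hamiltonian $H$. Write $A(t,x)=U(t,x)AU(t,x)^*$ and $A(x)=A(0,x)$. The Arveson spectrum $\operatorname{Sp}A$ satisfies $AP(\Delta)\mathcal H\subset P(\overline{\Delta+\operatorname{Sp}A})\mathcal H$.

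We work with the spin systems of [D] or the Haag–Kastler theories of [DG1, DG2]. Both have the following properties.

* **(A1)** $H\ge0$, the origin is isolated in $\operatorname{Sp}U$, and $P(\{0\})=|\Omega\rangle\langle\Omega|$.
* **(A2)** There is a $*$-algebra of *almost local* operators, invariant under translations and Schwartz smearing, in which $\|[A,A'(x)]\|=O(|x|^{-\infty})$.
* **(A3)** $\operatorname{Sp}U$ contains isolated mass shells. These are graphs of smooth functions whose Hessian matrix is nonzero almost everywhere.

Fix $n\ge2$ and mass shells $\Sigma_1,\dots,\Sigma_n$. They may coincide, as they do in [D]. Let $B_i$ be almost local and energy decreasing, with $\operatorname{Sp}B_i^*$ compact and meeting $\operatorname{Sp}U$ only in the $i$-th shell. Buchholz's bound ([Bu]; see [BDN] for lattices) says that for bounded $\Delta$,
$$\int_\Gamma\|B_i(x)P(\Delta)\Psi\|^2dx\le C_\Delta\|\Psi\|^2. \tag{1}$$
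As in [D], we fix a bounded open *admissible* set $\Delta$. This means that $S_B=\sum_i\operatorname{Sp}B_i^*$ satisfies $S_B\subset\Delta$ and $(\overline\Delta-S_B)\cap\operatorname{Sp}U\subset\{0\}$.

For $h_i\in C_c(\mathbb R^d)$ with pairwise disjoint supports $Y_i$, put
$$C_{i,t}=\int_\Gamma h_i(x/t)(B_i^*B_i)(t,x)\,dx,\qquad Q_t=C_{1,t}\cdots C_{n,t}P(\Delta).$$
Let $K_i\subset\hat\Gamma$ be the momentum projection of $\operatorname{Sp}B_i^*$, and let $V_i=\nabla\Sigma_i(K_i)$. The closed span of the Haag–Ruelle scattering states is $\mathcal H^{\rm out}$.

### 1.2 Previous results

Convergence on $\mathcal H^{\rm out}$ goes back to Araki and Haag [AH] and Buchholz [Bu]. On general states, the best results known to me are the following.

* Dybalski and Gérard [DG1] treated $n=2$ in relativistic theories and left $n>2$ open. In [DG2] they treated all $n$ for modified detectors, with a cutoff forcing $x/t$ to be close to the instantaneous velocity.
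* Dybalski [D, Theorem 4.1] proved that $Q_t$ converges strongly, with range in $\mathcal H^{\rm out}$, for all $n$. He assumes smooth $h_i$, disjoint $K_i\subset(-\pi,\pi)^d$, and

  **(D1)** $V_i\subset Y_i$ for all $i$;

  **(D2)** the convex hulls of the $Y_i$ are pairwise disjoint.

  He notes that the method also works relativistically, and lists the case $V_i\cap Y_i=\emptyset$ as open.
* Kruse [K] treated a single relativistic detector on absolutely continuous states below the three-particle threshold. That regime is different from ours.

The related problem of asymptotic completeness for three or more particles with non-quadratic dispersion is listed as open in [DG1, K].

### 1.3 New results

Put $Y=\prod Y_i$, $K=\prod K_i$, $h(y)=\prod h_i(y_i)$, $\Sigma(k)=\sum\Sigma_i(k_i)$ and $v=\nabla\Sigma$. On $L^2(\Gamma^n)$, let $D$ be the momentum and $H_0=\Sigma(D)$. Define
$$Jf=\int f(x)B_1^*(x_1)\cdots B_n^*(x_n)\Omega\,dx,\qquad W_s=e^{isH}Je^{-isH_0}.$$
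Let $W$ be the strong limit of $W_s$ as $s\to\infty$. It exists by Section 2.

For a pair $\alpha=(i,j)$, write $z_\alpha=z_i-z_j$, and let $\rho(z)=\min_\alpha|z_\alpha|$. At a point $(y,k)\in Y\times K$, call $\alpha$

* a *future pair* if $v_\alpha(k)=\kappa_\alpha y_\alpha$ with $\kappa_\alpha\le0$;
* a *past pair* if $v_\alpha(k)=\kappa_\alpha y_\alpha$ with $\kappa_\alpha\ge1$.

On the line $y+\sigma v(k)$, such a pair collides at $\sigma_\alpha=-1/\kappa_\alpha$. This time lies in $(0,\infty]$ for a future pair and in $[-1,0)$ for a past pair. A point with pairs of both kinds is a *recollision*.

Given real antisymmetric $d\times d$ matrices $\Lambda_\alpha$, define the relative angular momenta
$$\ell_\alpha(y,k)=y_\alpha\cdot\Lambda_\alpha v_\alpha(k).$$
A recollision is *dispersing* if:

1. its collision times are distinct;
2. one of the two kinds consists of a single pair $\alpha$;
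3. the matrices can be chosen so that, for each pair $\beta$ of the other kind, some iterated Poisson bracket $\{\ell_\alpha,\dots\{\ell_\alpha,\ell_\beta\}\dots\}$ is nonzero at $(y,k)$.

**Theorem 1.** If every recollision in $Y\times K$ is dispersing, then
$$\operatorname*{s-lim}_{t\to\infty}Q_t=W\,h(v(D))\,W^*.$$
The range of the limit lies in $P(\Delta)\mathcal H^{\rm out}$, and the limit vanishes on $(\mathcal H^{\rm out})^\perp$.

**Corollary 2.** This conclusion holds in each of the following cases.

* (a) $n$ is arbitrary and the sets $\operatorname{conv}(Y_i\cup V_i)$ are pairwise disjoint.
* (b) $n=2$.
* (c) $n=3$ and $\operatorname{rank}\nabla^2\Sigma_i\ge3$ on $K_i$ for each $i$.
* (d) $n=3$, $d\ge2$ and $\Sigma_i(k)=\sqrt{k^2+m_i^2}$ with $m_i>0$.

Case (a) contains Dybalski's convergence theorem, so his statement that the ranges of the limits span the scattering states carries over. Cases (b)–(d) require nothing of the supports beyond disjointness. In all four cases $V_i\cap Y_i=\emptyset$ is allowed, and the limit is then zero.

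**Theorem 3.** There are two translation-invariant gapped spin chains satisfying (A1)–(A3):

* Model I has three states per site, interactions of range two, and two mass shells.
* Model II has two states per site, stretched-exponentially decaying interactions, and one mass shell. It lies in the framework of [D].

In each there is a three-particle vector $\Psi\ne0$ with the following properties.

1. $\Psi\perp\mathcal H^{\rm out}$. In $e^{-itH}\Psi$, the probability that two particles lie within any fixed distance tends to zero.
2. There are admissible $B_1,B_2,B_3,\Delta$, with disjoint $K_i\subset(-\pi,\pi)$, and smooth $h_i$ with disjoint supports, such that $\lim_t\langle\Psi,Q_t\Psi\rangle>0$ and $Q_t\Psi$ has no norm limit. Either (D1) or (D2) can be arranged to hold.

Thus neither (D1) nor (D2) can simply be deleted from Dybalski's theorem. By property 1, $\Psi$ is also orthogonal to every channel containing a bound cluster. These three-body lattice Hamiltonians are therefore not asymptotically complete.

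I do not settle the case of arbitrary supports for $n\ge4$, where past and future pairs can be disjoint, or for three relativistic detectors in $d=1$.

The reduction in Section 2 follows [DG1, DG2], and the splitting into incoming and outgoing parts follows Enss [E]. The main additional tool is an uncertainty principle for two angular momenta (Lemma 7). The state in Theorem 3 is modelled on the modes of an expanding cavity [M]. Yafaev [Y] found extra scattering channels of another kind, caused by long-range potentials.

## 2. Reduction to free dynamics

If $A_1,\dots,A_n$ are almost local and $A_j\Omega=0$ for some $j$, commuting $A_j$ to the right gives
$$\|A_1(x_1)\cdots A_n(x_n)\Omega\|\le C_N(1+\rho(x))^{-N}. \tag{2}$$

Applying (1) $n$ times shows that $J$ is bounded. The spectral assumptions give $J=P(\Delta)J=J1_K(D)$. When $\Gamma=\mathbb R^d$, we may therefore replace $\Sigma_i$ by a real $C_c^\infty$ function agreeing with it near $K_i$. Then $H_0$ and $X=HJ-JH_0$ are bounded, and
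$$W_{s_2}-W_{s_1}=i\int_{s_1}^{s_2}e^{isH}Xe^{-isH_0}ds. \tag{3}$$

**Lemma 4.** In operator norm,
$$Q_t=e^{itH}J\,h(x/t)\,J^*e^{-itH}+O(t^{-\infty}). \tag{4}$$
For bounded Borel $S\subset\Gamma^n$,
$$\|X1_S\|\le C_N|S|^{1/2}(1+\inf\nolimits_S\rho)^{-N}. \tag{5}$$

*Proof.* The support of $h(x/t)$ has volume $O(t^{nd})$, and $\rho\ge ct$ on it. Up to $O(t^{-\infty})$ we may thus reorder the factors of $Q_t$ as $B_1^*\cdots B_n^*B_n\cdots B_1$. By admissibility, the last $n$ factors map $P(\Delta)\mathcal H$ into $\mathbb C\Omega$. This gives (4).

Write $\Sigma_j(k)=\int\check\Sigma_j(z)e^{-ik\cdot z}dz$ and set
$$R_j=[H,B_j^*]-\int\check\Sigma_j(z)B_j^*(z)\,dz.$$
Since $\operatorname{Sp}B_j^*$ is compact, $R_j$ is a Schwartz smearing of $B_j^*$, hence almost local. Also $R_j\Omega=0$. The kernel of $X$ is $\sum_jB_1^*(x_1)\cdots R_j(x_j)\cdots B_n^*(x_n)\Omega$, so (2) and Cauchy–Schwarz give (5). ∎

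**Lemma 5.** Let $\tau\ge\max(1,|s|)$. Let $b$ be supported in a fixed compact set, with $|\partial^\gamma b|\le C_\gamma\tau^{|\gamma|/4}$. If $z\in\Gamma^n$ and $|z-sv(k)|\ge c\tau^{3/4}$ on $\operatorname{supp}b$, then
$$\int e^{i(z\cdot k-s\Sigma(k))}b(k)\,dk=O((\tau+|z|)^{-\infty}).$$

*Proof.* The gradient of the phase has size at least $c'(\tau+|z|)^{3/4}$, and its higher derivatives are $O(\tau)$. Each integration by parts therefore gains a factor $(\tau+|z|)^{-1/2}$. ∎

The derivative of a smooth map vanishes almost everywhere on each of its level sets. By (A3), the level sets of $\nabla\Sigma_i$ are thus null, so $\rho(v(k))>0$ for almost every $k\in K$.

If $\hat u$ is smooth and supported near such a point, Lemma 5 and (5) give $\|Xe^{-isH_0}u\|=O(s^{-\infty})$. By (3) and density, $W$ exists, and $e^{itH}W=We^{itH_0}$. For product functions $u$ of this type, $Wu$ is by definition a Haag–Ruelle state. Hence $\operatorname{Ran}W\subset P(\Delta)\mathcal H^{\rm out}$.

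Finally, $e^{itH_0}(x/t)e^{-itH_0}=x/t+v(D)$. So for bounded continuous $\theta$,
$$e^{itH_0}\theta(x/t)e^{-itH_0}\to\theta(v(D))\quad\text{strongly}. \tag{6}$$

## 3. An uncertainty principle

Let $\mathcal Q$ be the $C^*$-algebra of bounded families $(A_t)_{t\ge1}$ of operators on $L^2(\Gamma^n)$, modulo families tending to zero in norm. It acts on bounded families of vectors modulo null families.

For real $\theta,\phi\in C_c^\infty$, put $T_t=\phi(D)\theta(x/t)$. The commutator of the two factors is $O(1/t)$. Hence $\theta\otimes\phi\mapsto(T_t)$ extends to a $*$-homomorphism
$$\operatorname{Op}:C_0(\mathbb R^{nd}\times\hat\Gamma^n)\to\mathcal Q.$$

Let $L_\alpha=x_\alpha\cdot\Lambda_\alpha v_\alpha(D)$. In momentum space this is $i$ times a smooth vector field, bounded with all derivatives. Since $\Lambda_\alpha$ is antisymmetric, the field is divergence free and annihilates $\Sigma$. Thus $L_\alpha$ is the self-adjoint generator of a volume-preserving flow, and it commutes with $H_0$.

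**Lemma 6.** For each $N$, the operators $\operatorname{ad}_{L_\alpha}^NT_t$ and $\operatorname{ad}_{L_\alpha}^NT_t^*$ are bounded uniformly in $t$.

*Proof.* Consider families with kernels $a_t(x/t,x-x')$ such that
$$|\partial_y^\gamma a_t(y,z)|\le C_{\gamma N}(1+|y|+|z|)^{-N}\quad\text{for all }\gamma,N.$$
They are uniformly bounded by Schur's test, and $T_t^*$ is one of them. Let $\xi=\Lambda_\alpha v_\alpha$. Then $\xi(D)$ is convolution with a measure having all moments finite. The class is therefore preserved by the maps sending $A$ to $[x,A]$, $(x/t)A$, $A\xi(D)$ and $t[\xi(D),A]$; for the last one, use the mean value theorem in $y$. It is then preserved by
$$A\mapsto[L_\alpha,A]=(x_\alpha/t)\cdot t[\xi(D),A]+[x_\alpha,A]\cdot\xi(D).$$
Taking adjoints gives the claim for $T_t$. ∎

It follows that, for $\epsilon>0$, the family $e^{i\mu L_\alpha/t^\epsilon}$ commutes in $\mathcal Q$ with the range of $\operatorname{Op}$. So does $F(L_\alpha/t^\epsilon)$ whenever $\hat F\in L^1$.

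Fix $\chi\in C_c^\infty((-2,2);[0,1])$ with $\chi=1$ on $[-1,1]$.

**Lemma 7.** Let $c_m$ be the $m$-fold bracket $\{\ell_\alpha,\dots\{\ell_\alpha,\ell_\beta\}\dots\}$, and let $0<\epsilon<1/(3m)$. If $0\le a\le1$ is continuous with compact support in $\{c_m\neq0\}$, then in $\mathcal Q$,
$$1(|L_\beta|\le t^{2/3})\,\chi(L_\alpha/t^\epsilon)\operatorname{Op}(a)=0.$$

*Proof.* Put $R=t^\epsilon$, $R'=t^{2/3}$ and $F(s)=(\sin s/s)^2$. For $|\mu|\le1$ set
$$u_\mu=e^{i\mu L_\alpha/R},\qquad L^\mu=u_\mu L_\beta u_\mu^*,\qquad p_\mu=F(L^\mu/R').$$
Choose $T_t$ with $\theta\otimes\phi=1$ on $\operatorname{supp}a$.

*Step 1: the $p_\mu$ almost commute.* The vector fields of the $L^\mu$ are bounded with all derivatives, uniformly in $t$ and $\mu$. Hence $[L^\mu,L^{\mu'}]\langle x\rangle^{-1}$ is uniformly bounded. So is $\langle x\rangle e^{i\lambda L^\mu}\langle x\rangle^{-1}$ for $|\lambda|\le2$, because the flow preserves the Sobolev space $H^1(\hat\Gamma^n)$. As $\operatorname{supp}\hat F\subset[-2,2]$, Duhamel's formula gives
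$$\|\langle x\rangle p_\mu\langle x\rangle^{-1}\|\le C,\quad \|[L^\mu,p_{\mu'}]\langle x\rangle^{-1}\|\le \frac C{R'},\quad\|[p_\mu,p_{\mu'}]\langle x\rangle^{-1}\|\le \frac C{R'^2}. \tag{7}$$
Since $\|\langle x\rangle T_t\|=O(t)$ and $t/R'^2\to0$, the elements $q_\mu=\operatorname{Op}(a)p_\mu$ are commuting positive contractions in $\mathcal Q$.

*Step 2: any $m+1$ of the $q_\mu$ have product zero.* Fix distinct $\mu_0,\dots,\mu_m$, and let $p=p_{\mu_0}\cdots p_{\mu_m}$. Commute $L^{\mu_j}$ to the right until it meets $p_{\mu_j}$. By (7) and $|sF(s)|\le1$,
$$\|L^{\mu_j}pT_t\|\le C(R'+t/R')\le C'R'.$$
Let $L^{(m)}=(i\operatorname{ad}_{L_\alpha})^mL_\beta$, a first-order operator with symbol $\pm c_m$. Expand the vector field of $L^\mu$ in powers of $\mu/R$ and invert a Vandermonde matrix. This gives constants $\gamma_j$ with
$$\Big\|\Big(L^{(m)}-R^m\sum_j\gamma_jL^{\mu_j}\Big)\langle x\rangle^{-1}\Big\|\le C/R.$$
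Therefore
$$\|t^{-1}L^{(m)}pT_t\|\le C(R^mR'/t+1/R)\to0.$$
Multiplying on the left by $T_t^*$ gives $\operatorname{Op}(c_m\theta^2\phi^2)p=0$. Since $c_m\ne0$ on $\operatorname{supp}a$, we get $\operatorname{Op}(a)p=0$.

*Step 3.* By Gelfand's theorem, $\|\sum_{j=1}^Nq_{\mu_j}\|\le m$ for any $N$ distinct parameters. Write $\chi_\alpha=\chi(L_\alpha/R)$. We have $q_\mu=u_\mu q_0u_\mu^*$ and $\|\chi_\alpha(u_\mu-1)\|\le2|\mu|$. Letting all $\mu_j\to0$ gives $N\|\chi_\alpha q_0\chi_\alpha\|\le m$ for every $N$. Thus $q_0\chi_\alpha=0$. The lemma follows because $F$ is bounded below on $[-1,1]$. ∎

## 4. Proof of convergence

Say that a bounded family of vectors $g_t$ *misses* the pair $\alpha$ if $1(|L_\alpha|\le t^\epsilon)g_t\to0$ for some $\Lambda_\alpha$ and some $\epsilon>0$.

**Lemma 8.** Fix $(y,k)\in Y\times K$ and one kind of pair, future or past. Suppose the collision times of that kind are distinct. Let $\theta,\phi$ be supported sufficiently close to $y,k$. Suppose $g_t$ is bounded, misses every pair of that kind, and satisfies $T_tg_t-g_t\to0$. Then
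$$(W-J)g_t\to0\quad\text{(future case)},\qquad(W_{-t}-J)g_t\to0\quad\text{(past case)}.$$

*Proof.* Cut $[0,\infty]$, respectively $[-1,0]$, into finitely many closed intervals $I$, each containing at most one collision time. Arrange that an unbounded interval contains no finite collision time. It suffices to show that the increment of $W_sg_t$ over each $tI$ tends to zero. The $W_s$ are uniformly bounded, so on each time interval we may change $g_t$ by $o(1)$ before using (3).

By compactness there is $c>0$ such that
$$|y_\beta+\sigma v_\beta(k)|\ge8c(1+|\sigma|)$$
for finite $\sigma\in I$ and all $\beta$ not colliding in $I$. Require $|y'-y|\le c$ on $\operatorname{supp}\theta$ and $|v(k')-v(k)|\le c$ on $\operatorname{supp}\phi$.

For $s\in tI$, put $\tau=t+|s|$, and let $S_s$ be the ball of radius $2c\tau$ about $ty+sv(k)$. Lemma 5 gives
$$\|1_{S_s^c}e^{-isH_0}T_t\|=O(\tau^{-\infty}). \tag{8}$$
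On $S_s$, every pair not colliding in $I$ has $|x_\beta|\ge4c\tau$.

*No collision in $I$.* By (5) and (8), $\|Xe^{-isH_0}T_t\|=O(\tau^{-\infty})$, and (3) gives the claim.

*The pair $\alpha$ collides in $I$; times $|s|\le t^4$.* Let $R=t^\epsilon$ and $\Pi=1(|L_\alpha|>R)$, so that $g_t=T_t\Pi g_t+o(1)$. Let $E_r=1(|x_\alpha|\le r)$ with $r=R^{1/2}$. We can write
$$L_\alpha^j=\sum_{|\gamma|\le j}\xi_{j\gamma}(D)x_\alpha^\gamma$$
with bounded coefficients, so $\|L_\alpha^jE_r\|\le C_jr^j$. Lemma 6 and $[L_\alpha,H_0]=0$ then give, uniformly in $s$,
$$\|E_re^{-isH_0}T_t\Pi\|\le R^{-N}\|L_\alpha^NT_t^*e^{isH_0}E_r\|\le C_N(r/R)^N.$$
On $S_s\cap\{|x_\alpha|>r\}$ we apply (5). Together with (8), this yields $\|Xe^{-isH_0}T_t\Pi\|=O(t^{-\infty})$ for $s\in tI$ with $|s|\le t^4$. Its integral over these times tends to zero.

*The pair $\alpha$ collides at $\infty$; times $s\ge t^4$.* Let $Z_t=\chi(t|v_\alpha(D)|)$. We have $\|T_t^*x_\alpha\|=O(t)$ and $\|v_\alpha(D)Z_t\|\le2/t$. By Lemma 6, $\|L_\alpha T_t^*Z_t\|\le C$. Hence $\|Z_tT_t\Pi\|\le C/R$, and
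$$g_t=(1-Z_t)T_t\Pi g_t+o(1).$$
The symbol of $(1-Z_t)\phi(D)$ satisfies the bounds of Lemma 5, and $|sv_\alpha|\ge s/t\ge s^{3/4}$ on its support. So, up to $O(s^{-\infty})$, the range of $e^{-isH_0}(1-Z_t)T_t$ is supported in $S_s\cap\{|x_\alpha|\ge s^{3/4}/2\}$. Now (5) and (3) finish the proof. ∎

**Proof of Theorem 1.** Fix $\Psi$ and put $G_t=(J-W)^*e^{-itH}\Psi$. The set
$$\mathcal N=\{a\in C_0:\operatorname{Op}(a)G_t\to0\}$$
is an ideal. We claim that for each $(y,k)\in Y\times K$ it contains some $a\ge0$ with $a(y,k)>0$.

Take $\theta,\phi$ with small supports, equal to one near $y,k$. Take $0\le a\le1$ with $a(y,k)>0$ and small support inside $\{\theta\otimes\phi=1\}$. Put $g_t=\operatorname{Op}(a)^2G_t$. Then $T_tg_t-g_t\to0$, and we must show
$$\langle G_t,g_t\rangle=\langle e^{-itH}\Psi,(J-W)g_t\rangle\to0. \tag{9}$$

If $g_t$ misses every future pair, (9) follows from Lemma 8. This covers points with no future pair.

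At any other point $y\ne v(k)$, so we can arrange $(\theta\circ v)\phi=0$. By (6), $T_t^*e^{-itH_0}\to0$ strongly. If $g_t$ misses every past pair, Lemma 8 gives $e^{itH}Jg_t=Je^{itH_0}g_t+o(1)$. The left side of (9) then equals
$$\langle T_t^*e^{-itH_0}(J-W)^*\Psi,g_t\rangle+o(1),$$
which tends to zero. This covers points with no past pair.

At a dispersing recollision, let $\alpha$ be the distinguished pair, take $\epsilon$ small, and split
$$g_t=(1-\chi(L_\alpha/t^\epsilon))g_t+\chi(L_\alpha/t^\epsilon)g_t.$$
By Lemma 6, $T_t$ fixes each term up to $o(1)$. The first term misses $\alpha$. By Lemma 7, the second misses every pair of the other kind. One of the two preceding arguments thus applies to each term. This proves the claim.

By compactness, some element of $\mathcal N$ is positive on a neighbourhood of $Y\times K$. Since $G_t=1_K(D)G_t$, it follows that $h(x/t)G_t\to0$. Using (6),
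$$h(x/t)J^*e^{-itH}\Psi=h(x/t)e^{-itH_0}W^*\Psi+o(1)=e^{-itH_0}h(v(D))W^*\Psi+o(1).$$
Inserting this in (4) proves the theorem. ∎

**Proof of Corollary 2.**

(a) For a future pair $(i,j)$, we have $v_i+|\kappa|y_i=v_j+|\kappa|y_j$. Dividing by $1+|\kappa|$ gives a common point of two of the convex hulls. So there are no future pairs.

(b) There is only one pair, so there are no recollisions.

(c) For $n=3$, if two pairs have the same $\kappa$, so does the third. At a recollision the collision times are therefore distinct. Also, one kind consists of a single pair $\alpha$.

Let $\beta$ be of the other kind. Relabel so that $\alpha=(1,2)$ and $\beta=(3,2)$, and write $M_i=\nabla^2\Sigma_i(k_i)$. Then
$$\nabla_{y_2}\ell_\alpha=-\Lambda_\alpha v_\alpha,\qquad\nabla_{k_2}\ell_\alpha=M_2\Lambda_\alpha y_\alpha,$$
and likewise for $\beta$. Only particle 2 contributes to the bracket, so
$$\{\ell_\alpha,\ell_\beta\}=\pm(\kappa_\alpha-\kappa_\beta)\,\Lambda_\alpha y_\alpha\cdot M_2\Lambda_\beta y_\beta.$$
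The vectors $\Lambda_\alpha y_\alpha$ and $\Lambda_\beta y_\beta$ range over the hyperplanes $y_\alpha^\perp$ and $y_\beta^\perp$. A bilinear form vanishing on a product of two hyperplanes has rank at most two. The bracket is thus a nonzero polynomial in the matrices, and a generic choice works for all $\beta$ at once.

(d) By (c), we may assume $d=2$. Let every $\Lambda$ be rotation by $\pi/2$. Brackets are local, so we compute with the original analytic $\Sigma_i$. By analyticity it suffices to show that $\ell_\beta$ is nonconstant along the Hamiltonian orbit of $\ell_\alpha$:
$$\dot k_2=-\dot k_1=\Lambda v_\alpha,\qquad\dot y_1=-M_1\Lambda y_\alpha,\qquad\dot y_2=M_2\Lambda y_\alpha.$$

Suppose $\kappa_\alpha\ne0$. The canonical map $y\mapsto y+\sigma_\alpha v(k)$ preserves both angular momenta, so we may assume $y_\alpha=0$ and $y_\beta\ne0$. Then $y$ is constant on the orbit. The momentum $k_2$ traverses a closed level curve of the strictly convex proper function $q\mapsto\Sigma_1(k_1+k_2-q)+\Sigma_2(q)$. As $\nabla\Sigma_2$ is injective, $v_2$ traverses a Jordan curve, which lies in no line. Hence $\ell_\beta$ is nonconstant.

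Suppose $\kappa_\alpha=0$. Then $k$ is constant and $v_\beta\neq0$. Since $M_1+M_2>0$, the vector $y_\alpha$ traverses an ellipse about the origin. So $\dot\ell_\beta=-M_2\Lambda y_\alpha\cdot\Lambda v_\beta$ does not vanish identically. ∎

## 5. Proof of Theorem 3

The mechanism is as follows. A fast particle of momentum $\pm\pi/2$ is reflected by a slow one and transfers momentum $\pi$ to it. If the slow particle has a $\pi$-periodic dispersion relation, neither speed changes. The fast particle can then bounce forever between two receding slow ones.

### 5.1 Model I and an exact reflection

Each site has basis $0,a,b$. The Hamiltonian is
$$H=\sum_x\big(20|a\rangle\langle a|_x+30|b\rangle\langle b|_x\big)-\sum_x\Big(\tfrac15|00a\rangle\langle a00|_{x,x+1,x+2}+\tfrac12|0b\rangle\langle b0|_{x,x+1}+\text{h.c.}\Big).$$
We use the irreducible representation generated by the empty product state $\Omega$. The ordered list of species is conserved. In an $N$-particle sector, $H$ is the total mass plus the compression of $\sum_j\omega_j(D_j)$ to $\{x_1<\dots<x_N\}$. According to species, $\omega_j$ is
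$$\omega_a(k)=-\tfrac25\cos2k\qquad\text{or}\qquad\omega_b(k)=-\cos k.$$

For real $k$, put $w=\omega_a'(k)=\frac45\sin2k$ and
$$\zeta=\tfrac12e^{-2ik},\quad r=-\frac{1-i\zeta}{1+i\zeta},\quad c=-1-r,\quad\varphi_k(u)=(-i)^u+r\,i^u+c\,\zeta^u.$$
Direct calculation gives
$$\varphi_k(0)=\varphi_k(-1)=0,\qquad\varphi_k(1)=-2i(1-i\zeta)\ne0,\qquad|r|^2=\frac{1-w}{1+w}. \tag{10}$$
For total momentum $p=k\pm\pi/2$,
$$\omega_b(q)+\omega_a(p-q)-\omega_a(k)=-\cos q\,\big(1-\tfrac45\cos(2k-q)\big).$$
This vanishes when $e^{-iq}\in\{-i,i,\zeta\}$.

Place $b$ at $x_2$ and $a$ at $x_3>x_2$. A hop out of this region reaches only $x_3-x_2\in\{0,-1\}$, where $\varphi_k$ vanishes. So $e^{ipx_3}\varphi_k(x_3-x_2)$ is a bounded solution of the two-body eigenvalue equation, with energy $\omega_a(k)$ above the masses. Averaging over the two values of $p$ gives the solution
$$1_{2\mathbb Z}(x_3)\,e^{ikx_3}\big[i^{x_2}+r(-i)^{x_2}+c\,i^{x_3}\zeta^{x_3-x_2}\big]. \tag{11}$$
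Its mirror image describes reflection from an $a$ particle on the left.

Write $k(w)=\frac12\arcsin(5w/4)$ and $I_0=k([0.3,0.5])\subset(0,\pi/5)$.

### 5.2 Model II

We construct a model with one species in which (11) and its mirror image remain solutions for $k\in I_0$.

Choose a real even function $\omega$ on the circle, of Gevrey class 2, with
$$\omega=\omega_a\ \text{ where }\operatorname{dist}(k,\pi\mathbb Z)\le\pi/5,\qquad\omega=\omega_b\ \text{ where }\operatorname{dist}(k,\pi\mathbb Z)\ge\pi/3.$$
Take it real analytic on the remaining open intervals; the usual cutoff built from $e^{-1/s}$ does this. Then $\omega''\ne0$ almost everywhere, since $\omega''$ is nonzero at the endpoints of those intervals.

Let $k\in(0,\pi/5)$ and $p=k\pm\pi/2$. Giving both particles the dispersion $\omega$ changes the two-body symbol by
$$\delta_p(q)=(\omega-\omega_b)(q)+(\omega-\omega_a)(p-q).$$
This vanishes near $q=\pm\pi/2$, the only singularities of the distribution $\hat\varphi_k(q)=\sum_{u\ge1}\varphi_k(u)e^{iqu}$. The resulting defect in the eigenvalue equation is
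$$d_p(u)=\frac1{2\pi}\int\delta_p(q)\hat\varphi_k(q)e^{-iqu}dq,\qquad u\ge1.$$
The product $\delta_p\hat\varphi_k$ is Gevrey 2 jointly in $(k,q)$, and the pairing $\langle\varphi_k,d_p\rangle=\frac1{2\pi}\int\delta_p|\hat\varphi_k|^2$ is real.

Let $e_k$ be the vector supported at $u=1$ with $\langle e_k,\varphi_k\rangle=1$. Then
$$\Phi_p=\langle\varphi_k,d_p\rangle|e_k\rangle\langle e_k|-|d_p\rangle\langle e_k|-|e_k\rangle\langle d_p|$$
is self-adjoint and satisfies $\Phi_p\varphi_k=-d_p$.

Multiply $\Phi_p$ by a Gevrey 2 cutoff in $k$, equal to one on $I_0$ and compactly supported in $(0,\pi/5)$. Add the mirror image, which occupies the disjoint set of total momenta $\pm\pi/2-(0,\pi/5)$. This defines a translation-invariant pair interaction $\Phi$. By Gevrey regularity, its matrix elements are $O(e^{-\gamma\sqrt l})$ for some $\gamma>0$, where $l$ is the diameter of the four positions involved.

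On $N$ particles, let $H$ be $mN$ plus the compression of
$$\sum_j\omega(D_j)+\sum_j\Phi_{j,j+1}$$
to $\{x_1<\dots<x_N\}$. This is a spin-$\frac12$ Hamiltonian. Each term acts on the smallest interval containing its initial and final positions, and requires that interval to contain no other particle. In this model we write $\omega_j=\omega$.

*Verification of the assumptions.* In both models, the part of $H$ other than the masses has norm at most $c_0N$ on $N$ particles. In Model I we take $c_0=1$. In Model II we choose $m=20c_0$. Then the gap is at least $19c_0$, the one-particle bands are isolated, and the multiparticle spectrum lies in $[38c_0,\infty)$. This gives (A1) and (A3). It also gives the condition of [D] that no nonzero difference of two points of a shell lies in $\operatorname{Sp}U$.

Call an operator almost local if it can be approximated on $[-l,l]$ with error $O(l^{-\infty})$. Apply the Lieb–Robinson bound of [NOS] with decay function $e^{-\gamma'\sqrt l}(1+l)^{-2}$, where $0<\gamma'<\gamma$. It shows that a norm-one operator on $[-l,l]$, evolved for time $t$, lies within $Ce^{C|t|-\gamma''\sqrt l}$ of an operator on $[-2l,2l]$, for some $\gamma''>0$. Splitting time integrals at $|t|=l^{1/4}$ gives (A2).

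### 5.3 The bouncing state

The rest of the proof applies to both models. We work in the sector $\ell^2(\mathcal C)$, where $\mathcal C=\{x_1<x_2<x_3\}$; in Model I the species are $a,b,a$. Let $m_j$ be the masses and $M=\sum m_j$.

Put $w_1=-x_1/t$, $w_3=x_3/t$ and $k_j=k(w_j)$. Let $r_j,c_j,\zeta_j$ be the coefficients of Section 5.1 at $k_j$. Using a smooth branch of the logarithm, define
$$S=-Mt+t\sum_{j=1,3}\big(w_jk_j-\omega_a(k_j)\big),\qquad\nu=-\frac{\log(r_1r_3)}{2\log|r_1r_3|},$$
$$f_+=(t-x_2)^\nu,\qquad f_-=r_3|r_3|^{2\nu}(t+x_2)^\nu.$$
Then $\operatorname{Re}\nu=-1/2$, and
$$\partial_1S=-k_1,\qquad\partial_3S=k_3,\qquad-\partial_tS=E:=M+\omega_a(k_1)+\omega_a(k_3).$$
By (10),
$$f_-=r_3f_+\ \text{ at }x_2=x_3,\qquad f_+=r_1f_-\ \text{ at }x_2=x_1. \tag{12}$$

Fix $0\ne\eta\in C_c^\infty((0.35,0.45)^2)$ and put $A_\pm=t^{-1}\eta(w_1,w_3)f_\pm$. For $x\in\mathcal C$ with $x_1,x_3$ even, set
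$$\psi_t(x)=e^{iS}\Big[A_+\big(i^{x_2}+c_3i^{x_3}\zeta_3^{x_3-x_2}\big)+A_-\big((-i)^{x_2}+c_1i^{x_1}\zeta_1^{x_2-x_1}\big)\Big].$$
Set $\psi_t(x)=0$ otherwise. For $|x_2|\le0.6t$, the space-time derivatives of $A_\pm$ of order $j$ are $O(t^{-3/2-j}\log^jt)$.

**Lemma 9.** $\|(i\partial_t-H)\psi_t\|=O(t^{-5/4}\log t)$.

*Proof.* The kernel of $H$ decays rapidly off the diagonal. Points with $(w_1,w_3)\notin[0.3,0.5]^2$ therefore contribute $O(t^{-\infty})$ in norm. There are $O(t^3)$ other points in $\mathcal C$, and we split them into two sets.

*Points with $\rho(x)>t^{1/6}$.* Here the compression, the pair interaction and the $\zeta$ terms contribute $O(t^{-\infty})$. For a phase and an amplitude with the derivative bounds of $S$ and $A_\pm$, Taylor's formula in the convolution sum gives, in each variable,
$$\omega_j(D)(e^{iS}A)=e^{iS}\Big[\omega_j(S')A-i\omega_j'(S')A'-\tfrac i2\omega_j''(S')S''A\Big]+O(t^{-7/2}\log^2t). \tag{13}$$
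Include $(\pm i)^{x_2}$ in the phase, and write $1_{2\mathbb Z}(x)=(1+e^{i\pi x})/2$. At all momenta that occur, the outer dispersions equal the $\pi$-periodic function $\omega_a$, and the middle one equals $\omega_b$.

The terms without derivatives cancel, because $-\partial_tS=E$ and $\omega_b(\pm\pi/2)=0$. For each outer particle, $\omega_a''S''=1/t$. The remaining terms are thus multiples of
$$\Big(\partial_t+\frac{x_1}t\partial_1\pm\partial_2+\frac{x_3}t\partial_3+\frac1t\Big)A_\pm.$$
This vanishes, since $tA_\pm$ depends only on $w_1$, $w_3$ and $t\mp x_2$. These points contribute $O(t^{-2}\log^2t)$ in norm.

*Points with $\rho(x)\le t^{1/6}$.* There are $O(t^{13/6})$ of them. Suppose $x_3-x_2\le t^{1/6}$; the other case is the mirror image. Freeze $A_\pm,c_3,\zeta_3$ at $(t,x_1,x_3,x_3)$, linearize $S$ in space there, and drop the exponentially small $\zeta_1$ term. Call the resulting function $\Theta(x')$.

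By (12), $\Theta$ is an $O(t^{-3/2})$ multiple of $1_{2\mathbb Z}(x_1')e^{-ik_1x_1'}$ times the exact solution (11). Particle 1 is at distance at least $t/2$ from the others, so $((H-E)\Theta)(x)=O(t^{-\infty})$.

For $x'\in\mathcal C$ with $|x'-x|\le t^{1/12}$, the derivative bounds give
$$\psi_t(x')-\Theta(x')=O(t^{-3/2}\,t^{-5/6}\log t).$$
Also $i\partial_t\psi_t(x)=E\psi_t(x)+O(t^{-5/2}\log t)$. The error at $x$ is therefore $O(t^{-7/3}\log t)$. In norm, these points contribute $O(t^{13/12-7/3}\log t)=O(t^{-5/4}\log t)$. ∎

The bound in Lemma 9 is integrable. Hence $\Psi=\lim_te^{itH}\psi_t$ exists, and $e^{-itH}\Psi-\psi_t\to0$. That $\Psi\neq0$ will follow from (15).

*Proof of property 1.* Since $|\psi_t|\le Ct^{-3/2}$, we have $\|1_{\rho\le l}\psi_t\|^2=O(l/t)$.

Extend $\psi_t$ by zero to $\mathbb Z^3$. Its explicit form gives $\|\cos(D_2)\psi_t\|=O(t^{-1/2})$. Choose a real $\theta\in C_c((-0.9,0.9))$ equal to one on $[-\frac12,\frac12]$. Then $\theta(x_2/t)\psi_t=\psi_t$. Moreover $|\theta\circ\omega_2'|\le C|\cos|$, because $\omega_2'(\pm\pi/2)=\pm1$. By (6), for every $u\in\ell^2(\mathbb Z^3)$,
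$$\langle\psi_t,e^{-itH_0}u\rangle=\langle\theta(\omega_2'(D_2))\psi_t,e^{-itH_0}u\rangle+o(1)\to0.$$

By (A2), the one-particle wave function of any creation operator decays rapidly. By (2), each creation operator in a Haag–Ruelle approximant may therefore be replaced by the linear combination of on-site raising operators with the same action on $\Omega$. The component of a scattering state in our sector thus has the form $\lim_te^{itH}1_{\mathcal C}e^{-itH_0}u$. Hence $\Psi\perp\mathcal H^{\rm out}$.

### 5.4 The detectors

Choose real smooth momentum cutoffs as follows:

* $\phi_3$ is supported in $I_0$ and equals one near $k([0.35,0.45])$;
* $\phi_1(k)=\phi_3(-k)$;
* $\phi_2$ is supported within $0.1$ of $\pi/2$ and equals one near $\pi/2$.

Obtain $B_j^*$ by smearing the on-site raising operator of the $j$-th particle's species with the energy-momentum multiplier $\chi((E-m_j)/c_0)\phi_j(p)$. The spectral bounds of Section 5.2 show that these are creation operators, and that $\Delta=(M-7c_0,M+7c_0)\times\hat\Gamma$ is admissible. The $K_j$ are disjoint subsets of $(-\pi,\pi)$, and
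$$-V_1,\ V_3\subset[0.3,0.5],\qquad V_2\subset[0.99,1].$$
Let $\phi=\phi_1\otimes\phi_2\otimes\phi_3$. Replacing the $B_j^*$ by combinations of raising operators as above gives
$$J\delta_x=1_{\mathcal C}\phi(D)\delta_x+O(\rho(x)^{-\infty}),\qquad x\in\mathcal C. \tag{14}$$

Take smooth $h_j\ge0$ as follows. Let $h_3=1$ on $[0.3,0.5]$, with support in $[0.25,0.55]$. Let $h_1(y)=h_3(-y)$. Let $h_2\neq0$ be supported in $[-0.01,0.01]$. Then (D2) holds.

On the support of $h(x/t)$, use (14) and the leading term of (13), with $\phi_j$ in place of $\omega_j$. This gives
$$J^*\psi_t(x)=\tfrac14e^{iS}i^{x_2}A_++O(t^{-5/2}\log t).$$
By (4) and convergence of Riemann sums,
$$\lim_{t\to\infty}\langle\Psi,Q_t\Psi\rangle=\frac{\|\eta\|_2^2}{16}\int\frac{h_2(y)}{1-y}\,dy>0. \tag{15}$$

Put $F_t=\phi(D)h(x/t)J^*\psi_t$. By (4) and (14), $e^{-itH}Q_t\Psi=1_{\mathcal C}F_t+o(1)$. For $0\le s\le t/10$, Lemma 5 shows that $e^{-isH_0}F_t$ is supported, up to $O(t^{-\infty})$, in
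$$x_1\le-0.2t,\qquad|x_2-s|\le0.02t,\qquad x_3\ge0.2t.$$
In this region $H$ and $H_0$ agree up to $O(t^{-\infty})$. By Duhamel's formula, $e^{-1.1itH}Q_t\Psi$ is supported in $\{x_2\ge0.08t\}$ up to $o(1)$. On the other hand, the case $s=0$ at time $1.1t$ shows that $e^{-1.1itH}Q_{1.1t}\Psi$ is supported in $\{x_2\le0.03t\}$ up to $o(1)$. Thus
$$\langle Q_t\Psi,Q_{1.1t}\Psi\rangle\to0.$$
A norm limit of $Q_t\Psi$ would therefore be zero, which contradicts (15).

To obtain (D1) instead of (D2), add to $h_2$ a bump supported in $[0.9,1.1]$ and positive on $V_2$. The supports remain disjoint. On the added part of the support of $h(x/t)$, the vector $J\delta_x$ has a particle beyond $0.8t$, up to $O(t^{-\infty})$, whereas $\psi_t$ has none. So $Q_t\Psi$ changes by $o(1)$, and both conclusions persist. ∎
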